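# The dimension spectrum conjecture for lines in $\mathbb R^n$ and for smooth manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stull proved Lutz's conjecture that the effective dimensions of the points on a planar line include a unit interval. We prove this for every line and every smooth curve in $\mathbb R^n$. More generally, the spectrum of an $m$-dimensional $C^\alpha$ submanifold contains an interval of length $m(1-1/\alpha)$. This length is sharp. In particular, there is a $C^1$ plane curve all of whose points have dimension exactly 1.

The interval theorem uses Kakeya-type estimates: Zahl's for hypersurfaces, that of Wang and Zahl for lines in $\mathbb R^3$, and in general the recently announced solution of the Kakeya conjecture. Without any of these, we prove that the spectrum has Lebesgue measure at least $m(1-1/\alpha)$. With them, we obtain the same measure bound for the strong dimension spectrum.

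## 1. Introduction

Let $K$ be prefix Kolmogorov complexity. For $z\in\mathbb R^n$, let $K_t(z)$ be the least complexity of a rational point within $2^{-t}$ of $z$. The *effective dimension* and *strong dimension* of $z$ are
$$\dim z=\liminf_{t\to\infty}K_t(z)/t,\qquad \operatorname{Dim}z=\limsup_{t\to\infty}K_t(z)/t .$$
The spectra of $M\subseteq\mathbb R^n$ are $\operatorname{sp}(M)=\{\dim z:z\in M\}$ and $\operatorname{Sp}(M)=\{\operatorname{Dim}z:z\in M\}$. For Borel $M$ they are analytic sets, hence measurable.

### Previous results

J. Lutz conjectured that the spectrum of every planar line contains a unit interval. Let $L$ be the line $y=ax+b$ and put $s=\min\{\dim(a,b),1\}$.

- Turetsky [Tu] showed that $1\in\operatorname{sp}(L)$.
- N. Lutz and Stull showed that almost every point of $L$ has dimension $1+s$ [LS1]. They proved the conjecture when $\dim(a,b)=\operatorname{Dim}(a,b)$ [LS2].
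- Stull [St] proved that $[s,1+s]\subseteq\operatorname{sp}(L)$. He asked about polynomials and other geometric objects, about strong dimension, and about intervals of length greater than one.
- Koul and Nandakumar [KN] proved in 2026 that the spectrum of every polynomial graph in the plane has at least two points. They obtained a unit interval when the coefficient vector has dimension at most 1, and constructed polynomials whose spectra have width greater than one.

I know of no earlier result giving an interval for every line in $\mathbb R^3$, or for every parabola or circle.

### New results

Let $M\subseteq\mathbb R^n$ be a nonempty $C^\alpha$ submanifold of dimension $m\ge1$ and codimension $c=n-m\ge1$. Here $1<\alpha\le\infty$, and noninteger $\alpha$ refers to Hölder classes. No computability assumption is made on $M$. Put
$$\ell=m(1-1/\alpha),$$
so that $\ell=m$ for smooth $M$.

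**Theorem A.** *The set $\operatorname{sp}(M)$ contains an interval $[a,a+\ell)$.*

*If $M$ is an affine subspace, or the graph of any polynomial map $\mathbb R^m\to\mathbb R^c$, then $\operatorname{sp}(M)$ has a maximum $D$, almost every point of $M$ has dimension $D$, and $[D-m,D]\subseteq\operatorname{sp}(M)$.*

**Theorem B.** *(i) $\operatorname{sp}(M)$ has Lebesgue measure at least $\ell$. (ii) So does $\operatorname{Sp}(M)$.*

**Theorem C.** *For all $m\ge1$ and $1\le\alpha<\infty$ there is a $C^\alpha$ map $\mathbb R^m\to\mathbb R^m$ such that every point $z$ of its graph satisfies*
$$m/\alpha\le\dim z\le\operatorname{Dim}z\le m .$$

Thus $\ell$ is optimal whenever $n\ge2m$, and in particular for curves. The case $m=\alpha=1$ gives a $C^1$ answer to a question recorded in [KHN]: is there a continuous plane curve all of whose points have dimension 1? Section 5 also gives a planar line with spectrum $[0,2]$.

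### External inputs

Theorems B(i) and C use only basic facts about Kolmogorov complexity. Theorems A and B(ii) use one of the following two estimates.

**Zahl's estimate** [Za, §1.4, specialized to polynomials]. Fix $d,B,\varepsilon$ and let $\delta$ be small. Let $\mathcal F$ be a set of real polynomials of degree at most $d$ with coefficients bounded by $B$. Suppose that each ball of radius $\rho\ge\delta$ in $C^d[0,1]$ contains at most $\rho/\delta$ of them. Write $P^\delta$ for the $\delta$-neighborhood of the graph of $P$ over $[0,1]$. Then
$$\Big\|\sum_{P\in\mathcal F}\mathbf 1_{P^\delta}\Big\|_{(d+1)/d}\le\delta^{-\varepsilon}(\delta\,\#\mathcal F)^{d/(d+1)} .$$

**The Kakeya estimate $\mathrm{Kak}(N)$.** For each $\varepsilon>0$ there is $C$ with the following property. Take unit-length $\delta$-tubes $T$ in the unit ball of $\mathbb R^N$ with $\delta$-separated directions, and measurable sets $Y(T)\subseteq T$ with $|Y(T)|\ge\lambda|T|$. Then
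$$\Big|\bigcup Y(T)\Big|\ge C^{-1}\delta^\varepsilon\lambda^C\sum|T| .$$

$\mathrm{Kak}(3)$ is due to Wang and Zahl [WZ, Theorem 1.2]. For general $N$, it follows by Hölder's inequality from the Kakeya maximal conjecture. That conjecture follows from the local smoothing conjecture, by way of the Bochner–Riesz and restriction conjectures (see [Ta]). A proof of local smoothing in all dimensions is given in the October 2026 preprint [OA], which I cite as a black box and have not independently verified.

Since [OA] is so recent, here is exactly what each case needs.

| Statement | Geometric input |
|---|---|
| Theorems B(i) and C, in full | none |
| Theorems A and B(ii) for all hypersurfaces, including plane curves | [Za] |
| Theorems A and B(ii) in codimension 2, if $M$ is affine or $\alpha\le2$ (this includes lines in $\mathbb R^3$) | [WZ] |
| Theorems A and B(ii), remaining cases | $\mathrm{Kak}(N)$ for $N\geq4$, from [OA] |

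I do not prove that $\operatorname{Sp}(M)$ contains an interval.

### Method

The proof in [St] computes complexities explicitly, using the fact that two lines meet in one point. We instead prove a *maximum principle*: on a polynomial piece of $M$, almost all points have nearly the largest complexity occurring on that piece. As a result, the typical future complexity changes very little when one more digit of the point is fixed. This allows an intermediate value argument without knowing where the interval lies. Stull used a different discrete intermediate value argument in [St].

## 2. Setup

We use the sup norm and base 2 logarithms. We freely use symmetry of information and the following *counting bound*: if a set of at most $N$ objects can be enumerated from data $\pi$, then each member has complexity at most $\log N+K(\pi)+O(\log\log(N+2))$. See [SUV].

Invertible rational affine maps preserve both dimensions. So in Sections 2–6 we may assume that $M$ is the graph of a $C^\alpha$ map $\varphi:[0,1]^m\to\mathbb R^c$. We take $\alpha$ finite and treat smooth maps by letting $\alpha\to\infty$. If $\varphi$ is a polynomial, let $d=\max\{1,\deg\varphi\}$. Otherwise let $d=\lceil\alpha\rceil-1$. Constants may depend on $\varphi$ and $d$.

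A *cube of level $t$* is a half-open dyadic subcube of $Q_0=[0,1)^m$ with side $2^{-t}$. For a cube $J$, let $x_J$ be its lower corner and $J_u$ its ancestor of level $u$. A *path* is a nested sequence $(J_t)$ with one cube of each level.

Let $[y]_t$ denote coordinatewise rounding down to $2^{-t}\mathbb Z$. A *grid point of level $t$* is a point of $Q_0\times\mathbb R^c$ with coordinates in $2^{-t}\mathbb Z$. For $J$ of level $t\ge1$ put
$$p_J=(x_J,[\varphi(x_J)]_t),\qquad f(J)=K(t,p_J),\qquad r(J)=f(J)/t .$$
The function $r$ is bounded. Since $\varphi$ is Lipschitz,
$$f(J_u)\le f(J)+O(\log t)\qquad(u\le t).\tag{1}$$
If a path converges to $x$, then $K_t(x,\varphi(x))=f(J_t)+O(\log t)$. Hence $\operatorname{sp}(M)$ and $\operatorname{Sp}(M)$ are the sets of values of $\liminf r(J_t)$ and $\limsup r(J_t)$ over all paths.

Let $I$ have level $u\le t$. Call the pair $(I,t)$ *tame* if $t\le\alpha u$ or if $\varphi$ is a polynomial. Let $\mathcal P_t$ be the set of polynomial maps $\mathbb R^m\to\mathbb R^c$ of degree at most $d$ with coefficients in $2^{-t}\mathbb Z\cap[-B,B]$. By Taylor's theorem we can fix the integer $B$ so that
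$$\text{for every tame }(I,t)\text{ there is }P\in\mathcal P_t\text{ with }|P-\varphi|\le B2^{-t}\text{ on }I.\tag{2}$$
For polynomial $\varphi$, neither $d$ nor $B$ depends on $\alpha$.

## 3. A slice estimate

Suppose that a family of polynomial graphs lies largely inside a set $S$. The next proposition says that *every* vertical slice of the family is at most about as large as the *average* slice of $S$. It is related to Keleti's line segment extension problem; see [KM, BF].

Let $\delta\le1$ be a power of 2, let $X=\delta\mathbb Z\cap[0,1)$, and let $[\cdot]$ denote rounding down to $\delta\mathbb Z$. Let $S\subseteq X^m\times(\delta\mathbb Z)^c$ be finite. Consider polynomial maps $P:\mathbb R^m\to\mathbb R^c$ of degree at most $d$ whose nonconstant coefficients are bounded by a constant $B'$. Call $P$ *$\lambda$-rich* if $(x,[P(x)])\in S$ for at least a fraction $\lambda$ of all $x\in X^m$.

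**Proposition 1.** *Assume that $c=1$ or that $\mathrm{Kak}(cd+1)$ holds. For each $\varepsilon>0$ there is $C=C(\varepsilon,m,c,d,B')$ such that, for all $x_0\in X^m$ and $0<\lambda\le1$,*
$$\#\{[P(x_0)]:P\text{ is }\lambda\text{-rich}\}\le C\delta^{m-\varepsilon}\lambda^{-C}\,\#S .$$

*Proof.* The value of $C$ may change from line to line.

**Reduction to $m=1$.** Write $x=(x_1,x')$ and $x_0=(\xi,x_0')$. Let $S'$ consist of the points $(x',[Q(\xi)])$, where $x'\in X^{m-1}$ and $Q$ is a one-variable map that is $\lambda/2$-rich for the section of $S$ over $x'$. Here we enlarge $B'$ by a constant factor. The case $m=1$ gives
$$\#S'\le C\delta^{1-\varepsilon}\lambda^{-C}\#S.$$
If $P$ is $\lambda$-rich, then $P(\cdot,x')$ is $\lambda/2$-rich for at least a fraction $\lambda/2$ of all $x'$. So $P(\xi,\cdot)$ is $\lambda/2$-rich for $S'$, and induction on $m$ applies.

**Normalization.** Let $m=1$, and choose one rich $P$ for each value $[P(x_0)]$. Keeping a constant fraction of them, we get a family $\mathcal F$ whose values $P(x_0)$ are $10\delta$-separated.

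Group these maps according to the integer unit cube containing $P(x_0)$. Each point of $S$ lies on rounded graphs from only $O(1)$ groups. It therefore suffices to treat one group. After an integer translation, all coefficients are $O(1)$. A group has $O(\delta^{-c})$ members, so we may also assume that $\delta$ is small.

**The case $c=1$.** The separation of the values $P(x_0)$ gives the ball condition in Zahl's estimate. Let $E$ be the $C\delta$-neighborhood of $S$. Then $|E|\le C\delta^2\#S$, and $|E\cap P^\delta|\ge\lambda\delta$ for each $P\in\mathcal F$. By Hölder's inequality,
$$\lambda\delta\,\#\mathcal F\le|E|^{1/(d+1)}\,\delta^{-\varepsilon}(\delta\,\#\mathcal F)^{d/(d+1)} .$$
Rearranging and renaming $\varepsilon$ gives the claim.

**The general case.** We send $x_0$ to infinity, as in the passage between the Nikodym and Kakeya problems [Ta]. We then lift each polynomial curve to a family of lines. Lifting of this kind is due to Nadjimzadah [Na].

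Write $P(x)=\sum_{i=0}^dq_i(x-x_0)^i$, so that $q_0=P(x_0)$. For each choice of $w_1,\dots,w_{d-1}\in X^c$, put $w_0=q_0$ and $w_d=0$. Define an affine map $L:\mathbb R\to(\mathbb R^c)^d$ by
$$L_i(s)=w_is+q_{i+1}-w_{i+1}\qquad(0\le i<d).$$
This gives $\delta^{-c(d-1)}\#\mathcal F$ lines with bounded coefficients. Their slopes $(q_0,w_1,\dots,w_{d-1})$ are $\delta$-separated. Put $\pi_s(z)=\sum_{i<d}s^{d-1-i}z_i$. The terms in $w_1,\dots,w_{d-1}$ telescope, so
$$\pi_s(L(s))=\sum_{i=0}^dq_is^{d-i}=s^dP(x_0+1/s).\tag{3}$$

Let $R=4/\lambda$, and for $x\in[0,1)$ let $S_x=\{y:([x],y)\in S\}$. For each $P\in\mathcal F$, the set of $x\in[0,1)$ with
$$|x-x_0|\ge1/R\quad\text{and}\quad\operatorname{dist}(P(x),S_x)\le C\delta$$
has measure at least $\lambda/2$. Let $Y_P$ be its image under $s=1/(x-x_0)$. Then $Y_P\subseteq\{1\le|s|\le R\}$, and $|Y_P|\ge\lambda/2$ because $|ds/dx|=s^2\geq1$.

Let $E\subseteq\mathbb R^{cd+1}$ be the union, over all $P\in\mathcal F$ and all lifts $L$ of $P$, of the sets
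$$\{(s,z):s\in Y_P,\ |z-L(s)|\le\delta\}.$$
Shrink space by a factor $CR$. These sets become subsets of density at least $C^{-1}R^{-2}$ in direction-separated unit tubes of radius comparable to $\delta/R$. Thus $\mathrm{Kak}(cd+1)$ gives
$$|E|\ge C^{-1}\delta^\varepsilon R^{-C}\,\delta^{cd}\,\delta^{-c(d-1)}\#\mathcal F .$$

On the other hand, let $(s,z)\in E$ and $x=x_0+1/s$. Then $|z|\le CR$, and by (3) the point $\pi_s(z)$ is within $CR^d\delta$ of $s^dS_x$. The coefficient of $z_{d-1}$ in $\pi_s$ is 1. So the section of $E$ at $s$ has measure at most $CR^C\delta^c\#S_x$. Integrating with $|ds|\le R^2|dx|$ gives
$$|E|\le CR^C\delta^{c+1}\#S.$$
Comparing the two bounds proves the proposition. ∎

## 4. The maximum principle

In Sections 4 and 5 we assume the hypothesis of Proposition 1.

Let $J\subseteq I$ have levels $t\ge u$. The *address* of $J$ in $I$ is $\tau(J,I)=2^u(x_J-x_I)$. It satisfies
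$$K(\tau(J,I))\le m(t-u)+O(\log t).\tag{4}$$

**Lemma 2.** *For each $\varepsilon>0$ there is $C$ with the following property. Let $(I,t)$ be tame, with $I$ of level $u$ and $t\ge2$. Suppose that $f\le k$ on at least a fraction $\lambda>0$ of the level $t$ subcubes of $I$. Then every level $t$ cube $J\subseteq I$ satisfies*
$$f(J)\le k-m(t-u)+K(\tau(J,I))+\varepsilon t+C\log(t/\lambda).$$

*Proof.* We may assume that $k$ is an integer of size $O(t)$ and that $\lambda\ge2^{-mt}$ is a power of 2.

Let $S$ be the set of level $t$ grid points $(x,y)$ for which some grid point $(x,y')$ satisfies
$$|y-y'|\le(B+2)2^{-t}\quad\text{and}\quad K(t,(x,y'))\le k.$$
Then $\#S=O(2^k)$, and $S$ can be enumerated from $(t,k)$.

Put $\tau=\tau(J,I)$. Search for all pairs $(I',P)$, with $I'$ of level $u$ and $P\in\mathcal P_t$, such that $(x,[P(x)]_t)\in S$ for at least a fraction $\lambda$ of the points $x\in I'\cap2^{-t}\mathbb Z^m$. For each pair found, list the point $(x,[P(x)]_t)$ with $x=x_{I'}+2^{-u}\tau$. This list can be enumerated from $(t,u,k,\lambda,\tau)$.

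To count the list, fix $I'$ and rescale by $(x,y)\mapsto2^u(x-x_{I'},y)$. The nonconstant coefficients of the polynomials stay bounded. So Proposition 1 applies, with $\delta=2^{u-t}$, to the part of $S$ over $I'$. Summing over $I'$, the number of distinct listed points is at most
$$C\,2^{k-m(t-u)+\varepsilon t}\lambda^{-C}.$$

The pair $(I,P)$ given by (2) is found in the search. So a listed point lies within $O(2^{-t})$ of $p_J$. The counting bound finishes the proof. ∎

Define
$$F(I,t)=\max\{f(J):J\subseteq I\text{ of level }t\}.$$
Lemma 2 has two consequences, both uniform over tame pairs $(I,t)$ with $I$ of level $u$.

**(M1)** For each $\varepsilon>0$ and all large $t$, the fraction of level $t$ cubes $J\subseteq I$ with $f(J)<F(I,t)-\varepsilon t$ is less than $t^{-2}$.

**(M2)** Every level $t$ cube $J\subseteq I$ satisfies
$$f(J)\le F(I,t)-m(t-u)+K(\tau(J,I))+o(t).$$
In particular, the *corner cube*, which has $\tau=0$, satisfies $f(J)\le F(I,t)-m(t-u)+o(t)$.

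If (M1) failed, we could apply the lemma with $\varepsilon/2$, with $\lambda=t^{-2}$ and with $k=F(I,t)-\varepsilon t$. Taking $J$ to maximize $f$ and using (4) would give a contradiction. For (M2), take $\lambda=1$ and $k=F(I,t)$.

## 5. Proof of Theorem A

For a cube $U$ define
$$a(U)=\liminf_{t\to\infty}\ \min_{J\subseteq U\text{ of level }t}r(J),\qquad 
b_\alpha(U)=\liminf_{t\to\infty}\ \min_{I\subseteq U\text{ of level }\lceil t/\alpha\rceil}\frac{F(I,t)}t .$$
The corner cubes in (M2) show that
$$b_\alpha(U)\ge a(U)+\ell.\tag{5}$$
Put $a=\sup_Ua(U)$. This number is finite and does not depend on $\alpha$.

**Proposition 3.** *If $a\le v<b_\alpha(U)$ for some cube $U$, then $v\in\operatorname{sp}(M)$.*

*Proof.* Choose $\gamma>0$ with $b_\alpha(U)>v+4\gamma$. For $I$ of level $u\ge1$ put
$$\Phi(I)=\min_{u\le t\le\alpha u}F(I,t)/t .$$
Then $\Phi(I)\le r(I)$. Also, every path through $I$ satisfies
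$$\min_{u\le t\le\alpha u}r(J_t)\le\Phi(I).\tag{6}$$
Call $I$ *high* if $\Phi(I)>v+\gamma$.

We claim that for each $\varepsilon\in(0,\gamma)$ there is $u(\varepsilon)$ such that every $I\subseteq U$ of level $u\ge u(\varepsilon)$ has these two properties.

1. Every child $I'$ of $I$ satisfies $\Phi(I')\ge\Phi(I)-\varepsilon$.
2. Some path through $I$ satisfies $r(J_t)\ge\Phi(I)-\varepsilon$ for $u\le t\le\alpha u$, and $r(J_t)\ge v+2\gamma$ for $t>\alpha u$.

By (6), all cubes of level greater than $\alpha u$ on the path in property 2 are high.

For property 1, note that $I'$ occupies a fraction $2^{-m}>t^{-2}$ of $I$. So (M1) gives $F(I',t)\ge F(I,t)-o(t)$ for $u+1\le t\le\alpha u$. For the remaining values $\alpha u<t\le\alpha(u+1)$, inequality (1) gives $F(I',t)\ge F(I',\lfloor\alpha u\rfloor)-O(\log t)$. Here $\lfloor\alpha u\rfloor\ge u+1$ for large $u$, since $\alpha>1$. Property 1 follows.

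For property 2, choose a path through $I$ uniformly at random. For $t\ge u$ let $u'=\max\{u,\lceil t/\alpha\rceil\}$. By (M1), conditionally on $J_{u'}$, the inequality
$$f(J_t)\ge F(J_{u'},t)-\varepsilon t$$
fails with probability less than $t^{-2}$. Since $\sum_{t\ge u}t^{-2}<1$, some path satisfies it for all $t\ge u$. If $t\le\alpha u$, then $J_{u'}=I$, so $r(J_t)\ge\Phi(I)-\varepsilon$. If $t>\alpha u$, then $F(J_{u'},t)\ge(v+3\gamma)t$ by the definition of $b_\alpha(U)$. This proves the claim.

Now let $I\subseteq U$ be high and of level at least $u(\varepsilon)$. Since $a(I)\le v$, some $J\subseteq I$ has $\Phi(J)\le r(J)\le v+\varepsilon$. Descend from $I$ toward $J$, and stop at the first cube $I^*$ with $\Phi(I^*)\le v+\varepsilon$.

We have $I^*\ne I$, so property 1 gives $\Phi(I^*)\ge v$. Every cube visited so far therefore has $r\ge\Phi\ge v$. Continue from $I^*$ along the path given by property 2. Along it, $r\ge v-\varepsilon$ always, and by (6) we have $r\le v+\varepsilon$ at least once. Eventually all its cubes are high.

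We have thus joined $I$ to high cubes of arbitrarily large level by a chain on which
$$v-\varepsilon\le\min r\le v+\varepsilon .$$
Property 2 also supplies a high cube from which to start. Take $\varepsilon_j\to0$ and concatenate such chains, ending the $j$th at a level beyond $u(\varepsilon_{j+1})$. The resulting path has $\liminf r(J_t)=v$. ∎

*Proof of Theorem A.* Let $a\le v<a+\ell$. For smooth $M$, first choose a finite $\alpha$ for which this still holds. Choose $U$ with $a(U)>v-\ell$. By (5) we have $b_\alpha(U)>v$, so $v\in\operatorname{sp}(M)$.

Now let $\varphi$ be a polynomial, so that all pairs are tame. Put
$$D=\liminf_tF(Q_0,t)/t.$$
No point of $M$ has dimension greater than $D$. By (M1) and the Borel–Cantelli lemma, almost every point has dimension $D$. For each fixed $U$, its corner cubes give $a(U)\le D-m$. So $a\le D-m$.

Let $I$ have level $u\le t$. Apply Lemma 2 to $Q_0$ with $\lambda=2^{-mu}$ and $k=F(I,t)$. With (4), this gives
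$$F(Q_0,t)\le F(I,t)+\varepsilon t+C_\varepsilon(u+\log t).$$
Hence $b_\alpha(Q_0)\ge D-\varepsilon-C_\varepsilon/\alpha$, where $C_\varepsilon$ does not depend on $\alpha$. So every $v<D$ is less than $b_\alpha(Q_0)$ for some $\alpha$. Proposition 3 now gives
$$[D-m,D]\subseteq[a,D]\subseteq\operatorname{sp}(M).\tag{7}$$
The same argument applies over each cube $[-2^j,2^j]^m$. The almost-everywhere values agree, so $D$ is also the maximum on the entire graph. ∎

**Corollary 4.** *There is a planar line with spectrum $[0,2]$.*

*Proof.* Fix a slope $\xi$ of dimension 1. For a dyadic rational $x\in[0,1)$ and $N\ge1$, consider the intercepts $b$ such that, for some $t>N$, a level $t$ grid point $(x,y)$ satisfies
$$K(t,(x,y))<t/N\quad\text{and}\quad|\xi x+b-y|<2^{-t}.$$
These intercepts form an open set. It is dense, since it contains $y-\xi x$ for every dyadic rational $y$. By Baire's theorem, some $b$ lies in all these sets. For the line $y=\xi x+b$ we then have $a=0$, while $D=2$ by [LS1]. Apply (7). ∎

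## 6. Proof of Theorem B

Both parts follow from one lemma about trees. Its hypothesis says that a value can be lowered by $\eta$ at an extra cost of about $\eta$ per level.

**Lemma 5.** *Let $g$ be a bounded real function on cubes of positive level. Let $\Delta$ be a real "cost" function on cubes such that $\Delta(Q_0)\le0$ and every cube has a child of no greater cost. Assume:*

**(T)** *Let $\sigma,\eta,\varepsilon>0$ with $\sigma+\eta<\ell$, and let $t$ be large. For every level $t$ cube $J$ with $\Delta(J)\le\sigma t$, there are $w\in[t/\alpha,t]$ and a level $t$ cube $J'\subseteq J_w$ such that*
$$g(J')\le g(J)-\eta+\varepsilon,\qquad\Delta(J'_u)\le(\sigma+\eta+\varepsilon)u\quad(w<u\le t).$$

*Then the values of $\liminf g(J_t)$ over all paths form a set of outer measure at least $\ell$.*

*Proof.* Suppose that all these values lie in an open set $O$ with $|O|<\ell$. Choose $\beta>1$ with $\beta|O|<\ell$, and put
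$$\rho(v)=\beta\,|O\cap[v,\infty)| .$$
This function is continuous, nonnegative and nonincreasing.

Call a level $t$ cube $J$ *admissible* if each $u\in\{1,\dots,t\}$ has a *witness* $s\in\{1,\dots,t\}$, meaning that
$$\Delta(J_u)\le\min\{u,s\}\,\rho(g(J_s)).$$
The root is admissible, and so is a child of the root of cost at most 0. If $J$ is admissible of level $t\ge1$, then so is a child of no greater cost, because a witness for $t$ also serves for $t+1$.

For admissible $I$ we can therefore define $v(I)$ as the lower limit of $g(J)$ over admissible $J\subseteq I$, as the level of $J$ tends to infinity. We claim:

> $(*)$ For each $\varepsilon>0$ there is $T$, greater than the level of $I$, such that every admissible $J\subseteq I$ of level $t\geq T$ satisfies $g(J_s)\ge v(I)-\varepsilon$ for all $T\le s\le t$.

Choose $T$ so that all admissible subcubes of $I$ of level at least $T$ have $g\ge v(I)-\varepsilon$. Given $J$, let $s^*$ minimize $g(J_s)$ over $[T,t]$. Then $J_{s^*}$ is admissible: for $u\le s^*$, any witness $s>s^*$ can be replaced by $s^*$. This proves $(*)$.

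Next we show that $v=v(I)$ is not in $O$. Suppose it is. Choose $\eta>0$ with $[v-\eta,v]\subseteq O$ and $\rho(v)+\eta<\ell$. Then $\rho(v-\eta)=\rho(v)+\beta\eta$. So for a small $\varepsilon<\eta/3$, the positive number $\sigma=\rho(v-\varepsilon)$ satisfies
$$\sigma+\eta<\ell,\qquad\sigma+\eta+\varepsilon\le\rho(v-\eta+2\varepsilon).$$
Take $T$ from $(*)$, and an admissible $J\subseteq I$ of very large level $t$ with $g(J)\le v+\varepsilon$. The witness for $u=t$ shows that $\Delta(J)\le\max\{T\ell,\sigma t\}=\sigma t$. Now (T) gives $w\ge T$ and $J'\subseteq J_w$ with
$$g(J')\le v-\eta+2\varepsilon<v-\varepsilon .$$

The cube $J'$ is admissible. For $u>w$, the level $t$ is a witness. For $u\le w$, an old witness $s\le w$ remains valid. An old witness $s>w$ can be replaced by $t$, since $g(J_s)\ge v-\varepsilon>g(J')$. This contradicts $(*)$, so $v(I)\notin O$.

Finally, choose admissible cubes $I_1\supsetneq I_2\supsetneq\cdots$ with $g(I_{j+1})\le v(I_j)+1/j$. The numbers $v(I_j)$ are nondecreasing. Their limit $v^*$ lies outside $O$, because $O$ is open. The path through these cubes has $\liminf g\le v^*$ by construction, and $\liminf g\ge v^*$ by $(*)$. This contradicts the choice of $O$. ∎

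### Proof of B(i)

Here we do not use Proposition 1. Its place is taken by the next lemma, a variant of a covering argument of Vereshchagin and Vitányi [VV].

**Lemma 6.** *Let $(I,t)$ be tame. If at least $N\ge1$ level $t$ subcubes of $I$ have $f\le k$, then some level $t$ subcube of $I$ has $f\le k-\log N+O(\log t)$.*

*Proof.* We may assume that $k=O(t)$ is an integer and that $N$ is a power of 2. For a cube $I'$ of level at most $t$ and $P\in\mathcal P_t$, call the set of level $t$ grid points $(x,y)$ with
$$x\in I'\quad\text{and}\quad|y-P(x)|\le(B+1)2^{-t}$$
a *piece*. The pieces can be computed from $t$, and there are at most $2^{Ct}$ of them for some integer $C$. Put $\theta=(Ct+2)/N$. If $\theta\ge1$ there is nothing to prove.

Enumerate the at most $2^k$ grid points $p$ with $K(t,p)\le k$. We decide whether to *mark* each point when it appears. Suppose that $i$ points have appeared, $q$ are marked, and $n_G$ of the $i$ points lie in the piece $G$. Put
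$$Z=\sum_{G\text{ with no marked point}}(1-\theta)^{N-n_G}+\frac{q+\theta(2^k-i)}{2\theta\,2^k}.$$
Initially $Z<1$. Marking the next point with probability $\theta$ would leave the expectation of $Z$ unchanged. So one of the two decisions does not increase $Z$, and we can compute it. We always take such a decision.

Thus $Z<1$ throughout. It follows that fewer than $2\theta2^k$ points are marked, and that every piece with $n_G\ge N$ contains a marked point. By the counting bound, each marked point has complexity at most $k-\log N+O(\log t)$.

The piece given by $I$ and (2) eventually has $n_G\ge N$. Its marked point is within $O(2^{-t})$ of $p_J$ for some level $t$ cube $J\subseteq I$. ∎

Let $A$ be an oracle that computes $f$. Let $\mu$ be the universal continuous semimeasure on the tree of cubes, relative to $A$, and put $H=-\log\mu$. We need only these standard facts [SUV, Ch. 5]:

- $\mu(Q_0)\le1$;
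- $\mu(I)$ is at least the sum of $\mu$ over the children of $I$;
- $H(J)=K^A(J)+O(\log t)$ for $J$ of level $t$.

Apply Lemma 5 with $g=r$ and $\Delta(J)=mt-H(J)$. The first two facts give the conditions on the cost. It remains to check (T).

Let $\Delta(J)\le\sigma t$. For large $t$,
$$H(J)-H(J_{\lceil t/\alpha\rceil})\ge(\ell-\sigma)t-O(\log t)>\eta t .$$
Consecutive values of $H(J_u)$ differ by $O(\log t)$. So some $w\ge t/\alpha$ satisfies
$$H(J)-H(J_w)=\eta t+O(\log t).$$
Let $N$ be the number of level $t$ subcubes of $J_w$ with $f\le f(J)$. The counting bound relative to $A$ gives $K^A(J)\le K^A(J_w)+\log N+O(\log t)$. Hence $\log N\ge\eta t-O(\log t)$.

Lemma 6 now gives $J'\subseteq J_w$ with $f(J')\le f(J)-\eta t+O(\log t)$. For $w<u\le t$,
$$\Delta(J'_u)\le mu-H(J_w)\le mu-(m-\sigma-\eta)t+O(\log t)\le(\sigma+\eta)u+O(\log t).$$
Since $u\ge t/\alpha$, this proves (T), and hence B(i). ∎

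### Proof of B(ii)

Take $g=-r$, so that $\liminf g=-\limsup r$. A level $t$ cube is a string of $t$ digits from $\{0,1\}^m$. Divide the digit positions into blocks $(j^2,(j+1)^2]$, for $j\ge0$.

Let $\Delta(J)$ be $m$ times the total length of the blocks in which $J$ has a nonzero digit. An unfinished block counts with its full length. Then $\Delta(Q_0)=0$, and appending a zero digit does not change the cost. For $w\le t$, describing an address block by block gives
$$K(\tau(J,J_w))\le\Delta(J)-\Delta(J_w)+O(\sqrt t).\tag{8}$$

To check (T), let $\Delta(J)\le\sigma t$ and put
$$e(w)=m(t-w)-\Delta(J)+\Delta(J_w).$$
Then $e(t)=0$, and $e(\lceil t/\alpha\rceil)\ge(\ell-\sigma)t-m>\eta t$ for large $t$. Consecutive values of $e$ differ by $O(\sqrt t)$. So we can choose $w\ge t/\alpha$ with $e(w)=\eta t+O(\sqrt t)$.

Let $J'$ maximize $f$ among the level $t$ subcubes of $J_w$. By (M2) and (8),
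$$f(J')\ge f(J)+\eta t-o(t).$$
For $w<u\le t$,
$$\Delta(J'_u)\le\Delta(J_w)+m(u-w)+O(\sqrt t)=\Delta(J)+e(w)-m(t-u)+O(\sqrt t).$$
This is at most $(\sigma+\eta)u+O(\sqrt t)$, because $\sigma+\eta<m$. So (T) holds, and Lemma 5 gives B(ii). ∎

## 7. Proof of Theorem C

The map we construct adds fresh information at each scale where the information accumulated so far is too small. We first choose this information, and then write it into the digits of the map. Constants in complexity estimates may depend on a bound for $|x|$.

### Cells and labels

For $k\ge1$, a *$k$-cell* is a cube $2^{-k^2}(z+[-\frac12,\frac12)^m)$ with $z\in\mathbb Z^m$. The *$k$-walls* are the hyperplanes on which some coordinate has a fixed value in $2^{-k^2}(\mathbb Z+\frac12)$. Let $Q_k(x)$ be the $k$-cell containing $x$.

If $j<k$, the coordinate of a $j$-wall lies in $2^{-k^2}\mathbb Z$. Therefore:

- a $j$-wall is at distance at least $2^{-k^2-1}$ from every parallel $k$-wall;
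- a $k$-cell meets at most $m$ walls of lower levels, all passing through its center.

Put $h_k=2k-1$. We give each $k$-cell $Q$ a label $\omega(Q)\in\{0,\dots,2^{h_k}-1\}^m$, by recursion on $k$. Write
$$W_k(x)=\big(\omega(Q_1(x)),\dots,\omega(Q_k(x))\big),\qquad E_k(x)=K(Q_k(x),W_k(x))-mk^2 .$$
On a $k$-cell, $W_{k-1}$ takes at most $2^m$ values, and any two of them differ in at most $m$ entries. Hence $E_{k-1}$ varies by $O(k)$ on the cell.

All 1-cells get label 0. For $k\ge2$, call a $k$-cell $Q$ *active* if $E_{k-1}(x)<0$ for some $x\in Q$. Inactive cells get label 0. For active $Q$, choose a label with
$$K(\omega(Q)\mid Q,W)\ge mh_k-O(1)$$
for each of the values $W$ of $W_{k-1}$ on $Q$. Such a label exists by counting.

Given $Q_k(x)$, we need $O(1)$ bits to specify $Q_{k-1}(x)$. In the other direction, $mh_k+O(1)$ bits suffice. So there are two cases.

- If $Q_k(x)$ is inactive, then $E_{k-1}(x)\ge0$, and
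$$-O(k)\le E_k(x)\le E_{k-1}(x)+O(\log k).$$
- If $Q_k(x)$ is active, then $E_{k-1}(x)\le O(k)$, and symmetry of information gives
$$E_{k-1}(x)-O(\log k)\le E_k(x)\le O(k).$$

By induction, for every $x$,
$$K(Q_k(x),W_k(x))=mk^2+O(k\log k).\tag{9}$$

### The map

Put
$$w_k=(k+\lceil\sqrt k\rceil)^2,\qquad t_k=\lceil\alpha w_k\rceil+5k .$$
Then $t_k\sim\alpha k^2$ and $t_k-t_{k-1}\ge h_k+4$.

Fix a computable smooth probability density supported in $[-1,1]^m$, and let $\psi_k$ be its rescaling to $[-2^{-w_k},2^{-w_k}]^m$. Define
$$\varphi_k=2^{-t_k}\,(\omega\circ Q_k)*\psi_k,\qquad\varphi=\sum_{k\ge1}\varphi_k .$$
Derivatives of $\varphi_k$ of order $i$ are $O_i(2^{(i-\alpha)w_k-3k})$. Hence $\|\varphi_k\|_{C^\alpha}=O(2^{-3k})$, and $\varphi\in C^\alpha$. Also $\sum_{j>k}|\varphi_j|=O(2^{-t_k})$.

### Complexity of points on the graph

Fix $x$. Call $j$ *exceptional* if $x$ is within $2^{-w_j}$ of a $j$-wall. For every other $j$,
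$$\varphi_j(x)=2^{-t_j}\omega(Q_j(x)).\tag{10}$$
Suppose that $j<j'$ are exceptional because of parallel walls. Then $2^{-j'^2-1}\le2^{1-w_j}$, which forces $j'\ge j+\sqrt j$. So only $O(\sqrt k)$ levels $j\le k$ are exceptional.

Let $Z_k$ be an advice string containing:

- the numbers $t_1,\dots,t_k$;
- for each $j\le k$, the index $z$ of $Q_j(x)$ modulo 3;
- the exceptional levels $j\le k$, each with the labels of $Q_j(x)$ and its neighboring $j$-cells.

Its length is $O(k^{3/2})$.

From $Z_k$ and $[x]_{t_k}$ we can find all cells $Q_j(x)$ with $j\le k$. We can also compute the sum of the exceptional terms $\varphi_j(x)$ with $j\le k$ to within $O(2^{-t_k})$, since their Lipschitz constants are summable.

By (10), the remaining terms with $j\le k$ sum to a vector in $2^{-t_k}\mathbb Z^m$. The binary digits of this vector display their labels in disjoint blocks. Consequently, given $Z_k$ and $[x]_{t_k}$, each of $[\varphi(x)]_{t_k}$ and $W_k(x)$ determines the other with $O(1)$ further bits. Thus
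$$K_{t_k}(x,\varphi(x))=K([x]_{t_k},W_k(x))+o(k^2).$$

The truncation $[x]_{t_k}$ determines $Q_k(x)$ with $O(\log k)$ further bits. Conversely, $Q_k(x)$ determines $[x]_{t_k}$ with $m(t_k-k^2)+O(\log k)$ further bits. By (9),
$$mk^2-o(k^2)\le K_{t_k}(x,\varphi(x))\le mt_k+o(k^2).$$
Since $t_k\sim\alpha k^2$ and $t_{k+1}/t_k\to1$, both dimensions of $(x,\varphi(x))$ lie in $[m/\alpha,m]$. ∎
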